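# A direct proof of the Gaussian Faber–Krahn inequality with Robin boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiacchio and Gavitone proved that, among domains of given Gaussian measure, half-spaces are the unique minimizers of the first Robin eigenvalue of the Hermite operator. We give a short proof of this theorem, including the equality case. We bound the Rayleigh quotient of an arbitrary Sobolev function using the coarea formula, Gaussian isoperimetry and the inequality $2xy\le x^2+y^2$. No elliptic theory, special functions or level-set representation of the eigenvalue are needed.

## 1. The theorem and earlier proofs

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^N$, with density $\phi_N(x)=(2\pi)^{-N/2}e^{-|x|^2/2}$. Write $\varphi=\phi_1$ and $\Phi(r)=\int_{-\infty}^r\varphi$.

A *Lipschitz domain* is a connected open set $\Omega$, possibly unbounded, which near each boundary point is the region below a Lipschitz graph in suitable coordinates. Put $d\sigma=\phi_N\,d\mathcal H^{N-1}$ on $\partial\Omega$. Let $H^1(\Omega,\gamma)$ be the space of weakly differentiable $u$ with $u,|\nabla u|\in L^2(\Omega,\gamma)$. Boundary values are traces, which are defined locally.

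Fix $\beta>0$. The first eigenvalue of $-\Delta+x\cdot\nabla$ with boundary condition $\partial_\nu u+\beta u=0$ is

$$
\lambda_1(\Omega)=\inf_{0\ne u\in H^1(\Omega,\gamma)}\frac{Q_\Omega(u)}{\int_\Omega u^2\,d\gamma},
\qquad
Q_\Omega(u)=\int_\Omega|\nabla u|^2\,d\gamma+\beta\int_{\partial\Omega}u^2\,d\sigma. \tag{1}
$$

**Theorem.** *Let $\Omega\subset\mathbb R^N$ be a Lipschitz domain with $\gamma(\Omega)=\Phi(a)\in(0,1)$, and let $H=\{x_1<a\}$. Then*

$$\lambda_1(\Omega)\ge\lambda_1(H),$$

*with equality if and only if $\Omega$ is a half-space.*

Chiacchio and Gavitone [9] proved this for the class $\mathcal G$ of such domains for which the embedding $H^1(\Omega,\gamma)\to L^2(\Omega,\gamma)$ and the trace map into $L^2(\partial\Omega,\sigma)$ are compact. Sun, Wang and Zhu [16] recently extended their result to the $p$-Hermite operator, under the analogous hypotheses.

### Earlier proofs

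The Euclidean inequality is due to Bossel [4] and Daners [11]. Bucur and Daners [5] simplified its proof. Other Euclidean proofs use free discontinuity problems (Bucur and Giacomini [7]) or, in the plane, a Talenti comparison (Alvino, Nitsch and Trombetti [1]). See the survey [14, §5.3].

The Gaussian proofs known to me, [9] and [16], follow the Bossel–Daners scheme. It has five steps.

1. Establish regularity, positivity and uniqueness of first eigenfunctions, and reduce the half-space problem to a half-line.
2. Show that the half-line eigenfunction is log-concave. This is done with asymptotics of Hermite functions in [9], and with Hopf's lemma and a case analysis of a Riccati equation in [16].
3. Represent $\lambda_1(\Omega)$ by a functional on the level sets of the eigenfunction.
4. Derive a differential inequality for this functional, and select a good level by contradiction.
5. Transplant the logarithmic derivative of the half-line eigenfunction to $\Omega$, and apply the isoperimetric inequality.

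### What is new

We keep only the idea of step 5.

- Steps 3 and 4 are replaced by one application of the coarea formula to an *arbitrary* test function. The eigenvalue equation on $\Omega$ is never used.
- Steps 1 and 2 are replaced by one short lemma on an initial value problem. We do not prove that the logarithmic derivative is monotone. We replace it by its running minimum, which satisfies the only inequality we need.

Sections 3–5 contain the complete proof of the theorem of [9]. Section 6, which is not needed for that, removes the hypothesis $\Omega\in\mathcal G$ and covers all $1<p<\infty$.

Several ingredients are borrowed. The transplantation is Bossel's. For eigenfunctions, Bossel's functional is integrated over all levels in [6]. The zero extension of $u^2$ is treated as a $BV$ function in [7], and zero extensions enter a weighted Bossel–Daners argument in [12]. A test function that is constant on a tail also appears in [16, §3].

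## 2. Two classical tools

The Gaussian perimeter of a set $E$ of locally finite perimeter is $P(E)=\int_{\mathbb R^N}\phi_N\,d|D\mathbf 1_E|$. For other measurable sets, $P(E)=\infty$.

**Gaussian isoperimetry** ([3, 15], with the equality case in [8, 10]). If $\gamma(E)=\Phi(r)$ with $r\in\mathbb R$, then

$$P(E)\ge\varphi(r), \tag{I}$$

with equality only if $E$ is a half-space up to a null set. This is the same geometric input as in [9].

**Coarea formula.** If $g\ge0$ is weakly differentiable in $\Omega$, and $g$ and $|\nabla g|$ are integrable on bounded subsets of $\Omega$, then

$$
\int_0^\infty P(\{x\in\Omega:g(x)>\tau\})\,d\tau=\int_\Omega|\nabla g|\,d\gamma+\int_{\partial\Omega}g\,d\sigma. \tag{C}
$$

This is the Fleming–Rishel formula [2, Theorem 3.40], integrated against $\phi_N$, for the extension of $g$ by zero. That extension lies in $BV_{\rm loc}(\mathbb R^N)$. Its variation measure is $|\nabla g|\,dx$ in $\Omega$ plus $g\,d\mathcal H^{N-1}$ on $\partial\Omega$ [13, §5.4].

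From now on, $\lambda=\lambda_1(H)\in[0,\infty)$ denotes the infimum in (1) for the half-space.

## 3. A one-dimensional lemma

**Lemma.** *There is a nondecreasing function $h:(-\infty,a]\to(0,\beta]$ such that*

$$
\int_{-\infty}^r(\lambda+h^2)\,\varphi\le h(r)\varphi(r)\qquad\text{for all } r\le a. \tag{2}
$$

*Proof.* Let $w$ solve the linear initial value problem

$$(w'\varphi)'=-\lambda w\varphi,\qquad w(a)=1,\quad w'(a)=-\beta.$$

We claim that $w'<0$ on $(-\infty,a]$. Otherwise, let $c$ be the largest zero of $w'$ in this interval. Then $w(c)>1$, and $\lambda>0$ because $w'\varphi$ is not constant. For $v(x)=w(\max\{x_1,c\})$, integration by parts gives

$$
Q_H(v)=\int_c^a (w')^2\varphi+\beta\varphi(a)=\lambda\int_c^a w^2\varphi<\lambda\int_H v^2\,d\gamma.
$$

This contradicts the definition of $\lambda$ and proves the claim.

Hence $b=-w'/w$ is positive on $(-\infty,a]$. It satisfies $b(a)=\beta$ and $(b\varphi)'=(\lambda+b^2)\varphi$. Integrate over $[-L,\rho]$, discard the positive term $b(-L)\varphi(-L)$, and let $L\to\infty$. For $\rho\le a$ this gives

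$$
b(\rho)\ge\frac1{\varphi(\rho)}\int_{-\infty}^\rho(\lambda+b^2)\varphi
=\int_0^\infty\bigl(\lambda+b(\rho-s)^2\bigr)e^{\rho s-s^2/2}\,ds.
$$

Define $h(r)=\min_{[r,a]}b$. This function is nondecreasing, with values in $(0,\beta]$. For $r\le\rho\le a$ and $s\ge0$, we have $b(\rho-s)\ge h(r-s)$ and $e^{\rho s}\ge e^{rs}$. Therefore

$$
b(\rho)\ge\int_0^\infty\bigl(\lambda+h(r-s)^2\bigr)e^{rs-s^2/2}\,ds
=\frac1{\varphi(r)}\int_{-\infty}^r(\lambda+h^2)\varphi.
$$

Minimizing over $\rho\in[r,a]$ gives (2). ∎

## 4. Proof of the inequality

Take any nonzero $u\in H^1(\Omega,\gamma)$. Set

$$f=u^2,\qquad M=\operatorname{ess\,sup}f\in(0,\infty],\qquad U_t=\{x\in\Omega:f(x)>t\}.$$

For $t\ge0$, define $r(t)\in[-\infty,a]$ by $\Phi(r(t))=\gamma(U_t)$. Put $\psi(t)=h(r(t))$ for $0\le t<M$, and $\psi(t)=0$ for $t\ge M$. Then $\psi$ is nonincreasing, and $0<\psi\le\beta$ on $[0,M)$.

**Step 1: isoperimetry.** For $s<a$, let $f^*(s)=\inf\{t\ge0:r(t)\le s\}$ be the decreasing rearrangement of $f$. Since $r$ is nonincreasing and right-continuous,

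$$f^*(s)>t\iff s<r(t).$$

Thus $f^*$ has the same distribution under $\varphi\,ds$ as $f$ has under $\gamma$. Taking $t=f^*(s)$ shows that $r(f^*(s))\le s$, so $\psi(f^*(s))\le h(s)$. By (2) and (I), for $0<t<M$,

$$
\int_{U_t}\bigl(\lambda+\psi(f)^2\bigr)d\gamma
=\int_{-\infty}^{r(t)}\bigl(\lambda+\psi(f^*)^2\bigr)\varphi
\le\psi(t)\varphi(r(t))
\le\psi(t)P(U_t). \tag{3}
$$

Integrating in $t$ and using Fubini's theorem, we obtain

$$
\int_\Omega\bigl(\lambda+\psi(f)^2\bigr)u^2\,d\gamma\le\int_0^M\psi(t)P(U_t)\,dt. \tag{4}
$$

**Step 2: coarea.** Let $G(t)=\int_0^t\psi$ and $g=G(f)$. Then $0\le g\le\beta u^2$ in $\Omega$, and hence the same holds for the traces. Since $G$ is Lipschitz, the Sobolev chain rule gives $|\nabla g|=2\psi(f)|u||\nabla u|$ almost everywhere. (The countably many jumps of $\psi$ do not matter, because $\nabla f=0$ a.e. on each set $\{f=t\}$.)

We have $\{g>G(t)\}=U_t$ for $0\le t<M$, and $g\le G(M)$. So (C), with the substitution $\tau=G(t)$, gives

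$$
\begin{aligned}
\int_0^M\psi(t)P(U_t)\,dt
&=\int_\Omega2\psi(f)|u||\nabla u|\,d\gamma+\int_{\partial\Omega}g\,d\sigma\\
&\le\int_\Omega\bigl(\psi(f)^2u^2+|\nabla u|^2\bigr)d\gamma+\beta\int_{\partial\Omega}u^2\,d\sigma.
\end{aligned} \tag{5}
$$

Combine (4) and (5), and cancel the finite term $\int_\Omega\psi(f)^2u^2\,d\gamma$. The result is

$$\lambda\int_\Omega u^2\,d\gamma\le Q_\Omega(u).$$

Hence $\lambda_1(\Omega)\ge\lambda_1(H)$. ∎

## 5. The equality case

Half-spaces give equality because $\gamma$ is invariant under orthogonal maps.

Conversely, suppose that $\lambda_1(\Omega)=\lambda$, and let $u$ attain the infimum in (1). For $\Omega\in\mathcal G$, such a $u$ exists by the assumed compactness. For other domains, see §6.1. Then (4) and (5) are equalities between finite quantities.

By (3), equality in (4) forces $P(U_t)=\varphi(r(t))$ for a.e. $t\in(0,M)$. So there are levels $t_n\downarrow0$ such that each $U_{t_n}$ agrees a.e. with an open half-space $H_n$. The $H_n$ increase, so they have a common normal. Their union $H'$ has measure at most $\gamma(\Omega)<1$, so it is a half-space. Thus $\{f>0\}=H'$ up to a null set.

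Equality in (5) forces $|\nabla u|=\psi(f)|u|\le\beta|u|$ a.e. Hence $|\nabla\log(f+\varepsilon)|\le2\beta$ for every $\varepsilon>0$, and $f$ has a continuous representative. Letting $\varepsilon\to0$, we get

$$f(x)\le e^{2\beta|x-y|}f(y)$$

whenever $x$ and $y$ lie in a ball contained in $\Omega$. The zero set of $f$ is therefore open and closed in $\Omega$. Since $\Omega$ is connected and $f\not\equiv0$, this set is empty.

So the open sets $\Omega$ and $H'$ agree up to a null set, and consequently have the same closure. A Lipschitz domain is the interior of its closure, so $\Omega=H'$. ∎

## 6. Two complements

### 6.1. The infimum is attained on every Lipschitz domain

Let $(u_n)$ be a minimizing sequence in (1) with $\int_\Omega u_n^2\,d\gamma=1$. A subsequence converges weakly in $H^1(\Omega,\gamma)$ to some $u$. The Sobolev embedding and the trace map are locally compact, so we may also assume that $u_n\to u$ a.e. in $\Omega$ and $\sigma$-a.e. on $\partial\Omega$. Weak lower semicontinuity and Fatou's lemma give $Q_\Omega(u)\le\lambda_1(\Omega)$. It remains to show that $\int_\Omega u^2\,d\gamma\ge1$.

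Fix $R>0$ and let $K=1/\Phi(-R)$. For $t\ge K$, Markov's inequality gives $\gamma(\{u_n^2>t\})\le\Phi(-R)$. Also $\Phi(r)\le\varphi(r)/R$ for $r\le-R$. Hence (I) and (C) yield

$$
\begin{aligned}
\int_\Omega(u_n^2-K)_+\,d\gamma
&=\int_K^\infty\gamma(\{u_n^2>t\})\,dt
\le\frac1R\int_0^\infty P(\{u_n^2>t\})\,dt\\
&=\frac1R\Bigl(\int_\Omega2|u_n||\nabla u_n|\,d\gamma+\int_{\partial\Omega}u_n^2\,d\sigma\Bigr)\le\frac CR,
\end{aligned}
$$

where $C$ is independent of $n$ and $R$. By bounded convergence,

$$\int_\Omega u^2\,d\gamma\ge\lim_n\int_\Omega\min\{u_n^2,K\}\,d\gamma\ge1-\frac CR.$$

Letting $R\to\infty$ completes the proof of the Theorem as stated. ∎

### 6.2. The $p$-Hermite operator

The Theorem remains true when every exponent $2$ in (1) is replaced by $p\in(1,\infty)$, and $H^1$ by $W^{1,p}$. This is the main result of [16], without its compactness hypotheses. Put $q=p/(p-1)$, and make the following changes.

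In the Lemma, replace $h^2$ by $(p-1)h^q$. Define $b$ by solving

$$(b\varphi)'=\bigl(\lambda+(p-1)|b|^q\bigr)\varphi,\qquad b(a)=\beta,$$

backwards from $a$. While $b$ stays positive, we have $b\varphi\le\beta\varphi(a)$, so $b$ cannot blow up.

Suppose that $b$ has a largest zero $c<a$. Then $\lambda>0$, since otherwise uniqueness for the ODE would give $b\equiv0$. On $[c,a]$, the function $w(s)=\exp\int_s^a b^{1/(p-1)}$ satisfies

$$(bw^p\varphi)'=(\lambda w^p-|w'|^p)\varphi.$$

Integrating over $[c,a]$ gives the same contradiction as before for $v(x)=w(\max\{x_1,c\})$. So $b>0$ on $(-\infty,a]$, and the running-minimum argument is unchanged.

In Sections 4 and 5, take $f=|u|^p$ and replace $\psi^2$ by $(p-1)\psi^q$. In (5), use Young's inequality

$$p\,\psi|u|^{p-1}|\nabla u|\le(p-1)\psi^q|u|^p+|\nabla u|^p.$$

Equality here implies $|\nabla u|\le\beta^{1/(p-1)}|u|$, so Section 5 applies with $p\beta^{1/(p-1)}$ in place of $2\beta$. In §6.1, replace $u_n^2$ by $|u_n|^p$. ∎
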